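\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{{\mathcal{O}}}     \def\CE{{\mathcal{E}}}   \def\fm{{\mathfrak{m}}}
\def\Aut{\mathrm{Aut}}     \def\Inn{\mathrm{Inn}}   \def\Out{\mathrm{Out}}
\def\End{\mathrm{End}}     \def\Ext{\mathrm{Ext}}   \def\Hom{\mathrm{Hom}}
\def\Id{\mathrm{Id}}       \def\op{\mathrm{op}}     \def\pr{\mathrm{pr}}
\def\Tr{\mathrm{Tr}}       \def\ten{\otimes}
\def\tenA{\otimes_A}       \def\tenB{\otimes_B}
\def\tenR{\otimes_R}       \def\tenk{\otimes_k}

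\title{Integrable derivations and stable equivalences over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a stable equivalence of Morita type between finite projective
algebras over any commutative ring preserves the derivations which are
integrable along an ideal in the Jacobson radical, together with the
automorphism groups they come from. This removes the hypotheses of
selfinjectivity, separability, completeness and surjectivity on centres from
a theorem of Linckelmann. For an order in a separable algebra over a complete
discrete valuation ring, we show that the equivalence is needed only modulo an
explicit power of the maximal ideal, and that this power is optimal.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and $I$ an ideal contained in its Jacobson
radical $J(R)$. All $R$-algebras in this paper are finitely generated and
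projective as $R$-modules. For an $R$-algebra $A$, let $\Aut_I(A)$ be the group
of $R$-algebra automorphisms which are the identity modulo $IA$. Let
$\Inn_I(A)$ be the normal subgroup of conjugations by elements of $1+IA$, and
put
$$\Gamma_I(A)=\Aut_I(A)/\Inn_I(A).$$
If $\alpha\in\Aut_I(A)$, then $a\mapsto\alpha(a)-a$ induces a derivation
$A\to IA/I^2A$. Taking its class defines a group homomorphism
$$c_A:\Gamma_I(A)\longrightarrow HH^1(A;IA/I^2A),$$
and the classes in the image of $c_A$ are called {\it integrable}.

The main case of interest is that of a complete discrete valuation ring
$R=\CO$ with uniformiser $\pi$, and $I=\pi^r\CO$ with $r\geq1$. Division by
$\pi^r$ identifies the target of $c_A$ with $HH^1(A/\pi^rA)$. The integrable
classes then form the subgroup $HH^1_A(A/\pi^rA)$ introduced by Linckelmann
\cite{Li}. For $\CO=k[[t]]$, $r=1$ and $A=\bar A[[t]]$ one obtains the classical
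integrable derivations of the $k$-algebra $\bar A$, as in Gerstenhaber
\cite{Ger}, whose Morita invariance is due to Farkas, Geiss and Marcos
\cite{FGM}.

Linckelmann \cite[Theorems 1.1, 5.1]{Li} proved that $HH^1_A(A/\pi^rA)$ is
invariant under stable equivalences of Morita type, assuming for both algebras
that $A/\pi A$ is selfinjective, that its semisimple quotient is separable, and
that $Z(A)\to Z(A/\pi^rA)$ is onto. For the classical integrable derivations of
selfinjective algebras, the $p$-power map and the Lie bracket were added to this
comparison by Rubio y Degrassi \cite{Ru} and by Briggs and Rubio y Degrassi
\cite{BR}. Recently Pan \cite{Pan} removed selfinjectivity in the classical
setting. He extended Rouquier's theorem \cite{Rou} on the identity component of
the outer automorphism group to all finite-dimensional algebras over a perfect
field, and deduced the invariance of integrability. Our first result has no
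condition on the algebras, and the base ring need not be complete, local or
Noetherian, nor contain a field.

A bimodule is {\it perfect} if it is finitely generated projective on each side.
A perfect $A$-$B$-bimodule $M$ {\it induces a stable equivalence of Morita type},
with {\it inverse} a perfect $B$-$A$-bimodule $N$, if there are bimodule
isomorphisms
\begin{equation}\label{MT}
(M\tenB N)\oplus F\cong A\oplus P,\qquad (N\tenA M)\oplus G\cong B\oplus Q,
\end{equation}
where $F$, $P$, $G$, $Q$ are finitely generated projective bimodules. This
includes Brou\'e's definition \cite{Br}, in which $F$ and $G$ are zero, and the
one used in \cite[Theorem 1.1]{Li}.

\begin{Theorem}\label{main}
Let $R$ be a commutative ring, $I\subseteq J(R)$ an ideal, and $A$, $B$
$R$-algebras. Let $M$ be an $A$-$B$-bimodule inducing a stable equivalence of
Morita type, with inverse $N$. For every $\beta\in\Aut_I(B)$ there is
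$\alpha\in\Aut_I(A)$, unique modulo $\Inn_I(A)$, such that some bimodule
isomorphism $A_\alpha\tenA M\cong M\tenB B_\beta$ induces the identity on $M/IM$.
The map $\beta\mapsto\alpha$ gives a commutative diagram of groups
$$\xymatrix{\Gamma_I(B)\ar[rr]^{\cong}\ar[d]_{c_B}&&\Gamma_I(A)\ar[d]^{c_A}\\
HH^1(B;IB/I^2B)\ar[rr]^{\cong}_{\tau}&&HH^1(A;IA/I^2A)}$$
where $\tau$ is the $R$-linear isomorphism induced by $M\tenB-\tenB N$. In
particular, $\tau$ restricts to an isomorphism between the groups of integrable
classes.
\end{Theorem}

For $R=\CO$ and $I=\pi^r\CO$, write $\Out_r(A)$ for the image of $\Aut_I(A)$ in
$\Out(A)$.

\begin{Corollary}\label{dvr}
Any stable equivalence of Morita type between $\CO$-algebras $A$ and $B$ induces,
for all $r\geq1$, group isomorphisms
$$\Out_r(B)\cong\Out_r(A),\qquad HH^1_B(B/\pi^rB)\cong HH^1_A(A/\pi^rA).$$
\end{Corollary}

Our second result weakens the remaining hypothesis, namely that the equivalence
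is defined over $\CO$. Let $Z^\pr(A)$ be the ideal of $Z(A)$ consisting of the
bimodule endomorphisms of $A$ which factor through a projective bimodule. It
contains a power of $\pi$ exactly when $A$ becomes separable over the field of
fractions of $\CO$.

\begin{Theorem}\label{finite}
Let $A$, $B$ be $\CO$-algebras and $d\geq0$ an integer with
$\pi^d\in Z^\pr(A)$. Let $s>2d$, and let $\bar M$ induce a stable equivalence of
Morita type between the $\CO/\pi^s\CO$-algebras $A/\pi^sA$ and $B/\pi^sB$. Then
there is an $A$-$B$-bimodule $M$ inducing a stable equivalence of Morita type
such that $M/\pi^{s-d}M\cong\bar M/\pi^{s-d}\bar M$. In particular, the
isomorphisms of Corollary \ref{dvr} exist for all $r\geq1$.
\end{Theorem}

The bound depends on $A$ alone, and $r$ may exceed $s$. If $\CO$ has
characteristic zero and $A$ is a block of a finite group algebra with defect
group $D$, then a stable equivalence modulo $\pi|D|^2$ suffices (Corollary
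\ref{blocks}). Theorem \ref{main} and Corollary \ref{dvr} are proved in
\S\ref{stableSection}, and Theorem \ref{finite} in \S\ref{finiteSection}.

\begin{Remark}
The examples in \S\ref{exSection} show the limits of these statements. For every
$d\geq1$, Theorem \ref{finite} fails with $s=2d$. In the diagram of Theorem
\ref{main} one cannot replace $\Gamma_I(A)$ by its image in $\Out(A)$, even for
symmetric algebras. Finally, $HH^1_A(A/\pi A)$ need not be closed under the Lie
bracket, so Corollary \ref{dvr} cannot be made into a statement about Lie
subrings. Briggs and Rubio y Degrassi ask in \cite[\S2]{BR} whether their results
extend to Linckelmann's setting. For closure under the bracket, the answer is
therefore negative.
\end{Remark}

\begin{Notation}
We write $A^e=A\tenR A^\op$, and regard $A$-$B$-bimodules as
$A\tenR B^\op$-modules. Modules are finitely generated, except possibly the
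coefficient modules of $\Ext$ groups and their extensions. For
$\alpha\in\Aut(A)$, the bimodule $A_\alpha$ is $A$ with the regular left action
and with $a\in A$ acting on the right by multiplication with $\alpha(a)$.
\end{Notation}

\section{Background material}

We use the following standard facts without comment. A map between finitely
generated projective $R$-modules is bijective, or split injective, as soon as it
is so modulo $I$. Suppose that $R$ is complete Noetherian local and $\Lambda$ is
an $R$-algebra. Then the Krull--Schmidt theorem holds for $\Lambda$-modules.
Central idempotents and projective modules lift from $\Lambda/I\Lambda$ to
$\Lambda$, and an $R$-free $\Lambda$-module $X$ is projective if $X/IX$ is
projective over $\Lambda/I\Lambda$.

Over any $R$, tensor products of perfect bimodules are perfect, and they are
projective if one factor is projective. The {\it stable category} of perfect
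bimodules is the quotient by the maps which factor through projective bimodules.
If \eqref{MT} holds, then tensoring with $M$ or $N$ on either side gives
equivalences between such stable categories.

\begin{Lemma}\label{KS}
Let $R$ be complete Noetherian local and $\Lambda$ an $R$-algebra. Let $\CE$ be a
class of $\Lambda$-modules closed under finite direct sums and direct summands,
and let $X$ be a $\Lambda$-module with no nonzero summand in $\CE$. If
$f:X\to Y$ is invertible modulo the maps factoring through $\CE$, then $f$ is
split injective with cokernel in $\CE$. Dually, a map $Y\to X$ with this property
is split surjective with kernel in $\CE$.
\end{Lemma}

\begin{proof}
By Krull--Schmidt, the endomorphisms of $X$ factoring through $\CE$ lie in the
radical of $\End_\Lambda(X)$. So if $g$ represents the inverse of $f$, then $gf$
is an automorphism. A complement of $f(X)$ is zero in the quotient category,
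hence belongs to $\CE$. The second statement is proved in the same way.
\end{proof}

Let $L$ be an $R$-module and $\zeta\in HH^1(A;L\tenR A)=\Ext^1_{A^e}(A,L\tenR A)$.
Tensoring an extension representing $\zeta$ with a perfect $A$-$B$-bimodule $X$
gives a class
$$\zeta\ten X\in\Ext^1_{A\tenR B^\op}(X,L\tenR X).$$
It vanishes if $X$ is projective. It is natural in $X$, in the sense that
$(\Id_L\ten f)\circ(\zeta\ten X)=(\zeta\ten X')\circ f$ for $f:X\to X'$. The same
applies to $X\ten\xi$ for $\xi\in HH^1(B;L\tenR B)$. The following description of
the transfer is known; for $L=R$ see \cite{Pan}.

\begin{Proposition}\label{transfer}
Assume \eqref{MT}, and let $i:A\to M\tenB N$ and $p:M\tenB N\to A$ be the
components of the first isomorphism and of its inverse. Then
$$\tau(\xi)=(\Id_L\ten p)\circ(M\ten\xi\ten N)\circ i$$
defines an $R$-linear isomorphism $HH^1(B;L\tenR B)\to HH^1(A;L\tenR A)$.
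Moreover, $\tau(\xi)$ is the only class $\zeta$ with $\zeta\ten M=M\ten\xi$.
\end{Proposition}

\begin{proof}
The equality $\xi\ten X=X\ten\xi$ holds for $X=B$ and for projective
$B$-$B$-bimodules. By naturality it passes to direct sums and summands, so it
holds for $X=N\tenA M$. Using naturality again we get
\begin{align*}
\tau(\xi)\ten M
&=(\Id_L\ten p\ten\Id_M)\circ\big((M\tenB N\tenA M)\ten\xi\big)\circ(i\ten\Id_M)\\
&=(M\ten\xi)\circ\big((p\circ i)\ten\Id_M\big)=M\ten\xi.
\end{align*}
The last step holds because $(\Id_A-p\circ i)\ten\Id_M$ factors through the
projective bimodule $F\tenA M$. If $\zeta\ten M=0$, then
$\zeta\ten(M\tenB N)=0$, hence $\zeta\ten(A\oplus P)=0$, and so $\zeta=0$. Thus
$-\ten M$ is injective and its image contains that of $M\ten-$. Passing to
opposite algebras shows that $M\ten-$ is injective and that the two images
coincide.
\end{proof}

\section{Automorphisms and Bockstein homomorphisms}

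In this section and the next, a bar denotes reduction modulo $I$, and $L=I/I^2$.
For $X$ projective over $R$ we identify $IX/I^2X=L\tenR X=L\tenR\bar X$.

Let $\alpha,\gamma\in\Aut_I(A)$. Then $(\alpha-\Id)(\gamma-\Id)$ has image in
$I^2A$, so the derivation attached to $\alpha\gamma$ is the sum of those attached
to $\alpha$ and $\gamma$. Conjugation by $1+x$, with $x\in IA$, gives the inner
derivation $[x,-]$. Hence $c_A$ is a well-defined homomorphism.

\begin{Definition}
Let $X$ be a perfect $A$-$B$-bimodule. A {\it form of $X$} is a perfect
$A$-$B$-bimodule $X'$ together with a bimodule isomorphism $X'/IX'\cong\bar X$,
which we treat as an identification. For forms $X'$, $X''$ of $X$ we write
$X'\equiv X''$ if there is a bimodule homomorphism $X'\to X''$ inducing the
identity on $\bar X$.
\end{Definition}

Since $I\subseteq J(R)$, such a homomorphism is bijective, so $\equiv$ is an
equivalence relation. Direct sums and tensor products of forms are forms of the
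corresponding sums and products, and both operations respect $\equiv$.

For $\alpha\in\Aut_I(A)$, the bimodule $A_\alpha$ is a form of $A$. The map
$a\ten b\mapsto a\alpha(b)$ shows that
$A_\alpha\tenA A_\gamma\equiv A_{\alpha\gamma}$. A homomorphism
$A_\alpha\to A_\gamma$ inducing the identity on $\bar A$ is right multiplication
by an element $u\in1+IA$ with $\alpha(a)u=u\gamma(a)$ for all $a\in A$. Therefore
\begin{equation}\label{inner}
A_\alpha\equiv A_\gamma\quad\Longleftrightarrow\quad
\alpha\text{ and }\gamma\text{ have the same image in }\Gamma_I(A).
\end{equation}

\begin{Lemma}\label{rules}
Let $X$, $W$ be perfect $A$-$B$-bimodules, let $X'$, $X''$ be forms of $X$, and
let $W'$, $W''$ be forms of $W$.

\smallskip\noindent (i)
If $X$ is projective, then $X'\equiv X$.

\smallskip\noindent (ii)
If $X'\oplus W'\equiv X''\oplus W''$, then $X'\equiv X''$.
\end{Lemma}

\begin{proof}
For (i), lift the map $X\to\bar X$ through $X'\to\bar X$. For (ii), the component
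$X'\to X''$ of the given map induces the identity on $\bar X$.
\end{proof}

The next proof uses the description of integrable classes by Bockstein
homomorphisms, which is due to Linckelmann \cite[\S4]{Li}.

\begin{Proposition}\label{bockstein}
Let $M$ be a perfect $A$-$B$-bimodule, $\alpha\in\Aut_I(A)$ and
$\beta\in\Aut_I(B)$. If $A_\alpha\tenA M\equiv M\tenB B_\beta$ as forms of $M$,
then $c_A(\alpha)\ten M=M\ten c_B(\beta)$.
\end{Proposition}

\begin{proof}
A form $X'$ of a perfect bimodule $X$ gives an exact sequence of bimodules
$$0\longrightarrow L\tenR X\longrightarrow X'/I^2X'\longrightarrow\bar X
\longrightarrow0.$$
Let $e(X')\in\Ext^1(X,L\tenR X)$ be the class of its pullback along $X\to\bar X$.
Clearly $X'\equiv X''$ implies $e(X')=e(X'')$.

We identify an extension of the bimodule $A$ with the class of the derivation
$a\mapsto ya-ay$, where $y$ is a preimage of $1$. For $X'=A_\alpha$, the pullback
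is contained in $(A_\alpha/I^2A_\alpha)\oplus A$, and the choice $y=(1,1)$ gives
$ya-ay=(\alpha(a)-a,0)$. Thus $e(A_\alpha)=c_A(\alpha)$. The exact functor
$-\tenA M$ carries the pullback diagram for $A_\alpha$ to that for
$A_\alpha\tenA M$, so $e(A_\alpha\tenA M)=c_A(\alpha)\ten M$. In the same way,
$e(M\tenB B_\beta)=M\ten c_B(\beta)$.
\end{proof}

\section{Integrable derivations and stable equivalences}\label{stableSection}

In this section we write tensor products over $A$ or $B$ by juxtaposition; thus
$MB_\beta N$ stands for $M\tenB B_\beta\tenB N$.

The main task is to decompose $MB_\beta N\oplus F$ in a way which lifts the
decomposition $\bar A\oplus\bar P$ of its reduction. Maps out of $\bar P$ lift
because $P$ is projective. In \cite{Li}, maps into a projective bimodule are
lifted by means of selfinjectivity. We avoid that step by treating $\beta$ and
$\beta^{-1}$ together: a quotient map for $\beta^{-1}$ supplies the missing
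inclusion for $\beta$.

\begin{Lemma}\label{quotient}
Let $P$ be a projective $A$-$A$-bimodule and $Y$ a form of $A\oplus P$. There are
$\gamma\in\Aut_I(A)$ and a bimodule homomorphism $h:Y\to A_\gamma$ which induces
the projection $\bar A\oplus\bar P\to\bar A$.
\end{Lemma}

\begin{proof}
Choose a bimodule homomorphism $j:P\to Y$ lifting the inclusion of $\bar P$, and
an element $y\in Y$ lifting $(1,0)$. The map $A\oplus P\to Y$ sending $(a,x)$ to
$ay+j(x)$ is the identity modulo $I$, so it is an isomorphism of left
$A$-modules. Hence the bimodule $Y/j(P)$ is free as a left $A$-module on the image
of $y$. Define $\gamma(a)$ by $ya-\gamma(a)y\in j(P)$. Then $\gamma$ is an
$R$-algebra endomorphism of $A$. It is the identity modulo $I$, so
$\gamma\in\Aut_I(A)$. Put $h(ay+j(x))=a$.
\end{proof}

\begin{Lemma}\label{split}
Let $X=A\oplus P$, with $P$ a projective $A$-$A$-bimodule. Let $Y$, $Y'$ be forms
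of $X$ such that $YY'\equiv XX$. Then $Y\equiv A_\alpha X$ for some
$\alpha\in\Aut_I(A)$.
\end{Lemma}

\begin{proof}
Let $h:Y'\to A_\gamma$ be as in Lemma \ref{quotient}. Consider the bimodule
homomorphism
$$A\longrightarrow XX\equiv YY'\xrightarrow{\ \Id\ten h\ }YA_\gamma,$$
whose first map sends $1$ to $(1,0)\ten(1,0)$. Modulo $I$, it is the inclusion of
$\bar A$ in $\bar X$. Put $\alpha=\gamma^{-1}$ and tensor on the right with
$A_\alpha$. Since $A_\gamma A_\alpha\equiv A$, we obtain a homomorphism
$A_\alpha\to Y$ which lifts the inclusion of $\bar A$. The inclusion of $\bar P$
lifts to $P\to Y$. Together these maps show that $A_\alpha\oplus P\equiv Y$.
Finally, $P\equiv A_\alpha P$ by Lemma \ref{rules} (i).
\end{proof}

\begin{Lemma}\label{cancel}
Assume \eqref{MT}.

\smallskip\noindent (i)
We have $A_\alpha MN\equiv MNA_\alpha$ and $B_\beta NM\equiv NMB_\beta$ for all
$\alpha\in\Aut_I(A)$ and $\beta\in\Aut_I(B)$.

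\smallskip\noindent (ii)
Let $C$ be an $R$-algebra and $W'$, $W''$ forms of a perfect $C$-$A$-bimodule $W$.
If $W'M\equiv W''M$, then $W'\equiv W''$. Likewise, $M$ can be cancelled on the
left, and $N$ on either side.
\end{Lemma}

\begin{proof}
The relation $A_\alpha X\equiv XA_\alpha$ holds for $X=A$, and for projective $X$
by Lemma \ref{rules} (i). It is preserved by isomorphisms and direct sums, and by
Lemma \ref{rules} (ii) it passes to summands. So it holds for $X=MN$. The same
argument applies to $B$, whence (i).

In (ii) we have $W'MN\equiv W''MN$. Also $W'F\equiv W''F$, since $WF$ is
projective. Adding these relations and using \eqref{MT} gives
$W'\oplus W'P\equiv W''\oplus W''P$. Now apply Lemma \ref{rules} (ii). The other
cases are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta\in\Aut_I(B)$. Identify $X=MN\oplus F$ with $A\oplus P$, and consider
its forms
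$$Y=MB_\beta N\oplus F,\qquad Y'=MB_{\beta^{-1}}N\oplus F.$$
The product $YY'$ is a direct sum of four terms. By Lemma \ref{cancel} (i), the
first satisfies
$$MB_\beta NMB_{\beta^{-1}}N\equiv MNMB_\beta B_{\beta^{-1}}N\equiv MNMN.$$
The other three are forms of the projective bimodules $MNF$, $FMN$ and $FF$.
Hence $YY'\equiv XX$ by Lemma \ref{rules} (i). Lemma \ref{split} gives
$\alpha\in\Aut_I(A)$ with
$$MB_\beta N\oplus F\equiv A_\alpha MN\oplus A_\alpha F.$$
By Lemma \ref{rules} (ii) we have $MB_\beta N\equiv A_\alpha MN$, and cancelling
$N$ yields
\begin{equation}\label{related}
MB_\beta\equiv A_\alpha M.
\end{equation}

By Lemma \ref{cancel} (ii) and \eqref{inner}, the classes of two automorphisms
$\alpha$ and $\beta$ satisfying \eqref{related} determine each other. If also
$MB_{\beta'}\equiv A_{\alpha'}M$, then
$MB_{\beta\beta'}\equiv A_\alpha MB_{\beta'}\equiv A_{\alpha\alpha'}M$. So we have
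an injective group homomorphism $\Gamma_I(B)\to\Gamma_I(A)$.

Given $\alpha\in\Aut_I(A)$, the first paragraph applied to $N$ gives
$\beta\in\Aut_I(B)$ with $NA_\alpha\equiv B_\beta N$. Then
$MB_\beta N\equiv MNA_\alpha\equiv A_\alpha MN$, so \eqref{related} holds. This
proves surjectivity.

Finally, \eqref{related} and Proposition \ref{bockstein} give
$c_A(\alpha)\ten M=M\ten c_B(\beta)$. By Proposition \ref{transfer} this means
that $c_A(\alpha)=\tau(c_B(\beta))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dvr}]
The second isomorphism is Theorem \ref{main} for $I=\pi^r\CO$. For the first, let
$\alpha$ and $\beta$ satisfy \eqref{related}; we must show that one is inner if and
only if the other is. If $\beta$ is inner, then $B_\beta\cong B$, so
$A_\alpha M\cong M$. Since $A_\alpha F\cong F$ and $A_\alpha P\cong P$, it follows
from \eqref{MT} that $A_\alpha\oplus P\cong A\oplus P$. By Krull--Schmidt,
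$A_\alpha\cong A$, so $\alpha$ is inner. The converse is symmetric.
\end{proof}

\begin{Remark}
Take $R=\CO/\pi^s\CO$ and $I=\pi^rR$ with $s\geq2r$. Theorem \ref{main} then shows
that the group $HH^1_{A/\pi^sA}(A/\pi^rA)$ of \cite[Remark 3.4]{Li} is invariant
under stable equivalences of Morita type which are defined only modulo $\pi^s$.
Taking $R=S[[t]]$ and $I=tR$ gives the invariance of the classical integrable
derivations for algebras over any commutative ring $S$.
\end{Remark}

\section{On lifting stable equivalences}

In this section $R$ is complete Noetherian local, with maximal ideal $\fm$ and
residue field $k$, and $X_k=k\tenR X$. We need an analogue of Rickard's lifting
theorem for tilting complexes \cite{Ri}, which was applied to orders by Eisele
\cite{Ei}.

\begin{Proposition}\label{lift}
Let $J$ be a proper ideal of $R$, let $\bar A$ be an $R/J$-algebra and $B$ an
$R$-algebra. Let $\bar M$ induce a stable equivalence of Morita type between
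$\bar A$ and $B/JB$. There are an $R$-algebra $A$ with $A/JA=\bar A$ and an
$A$-$B$-bimodule $M$ with $M/JM\cong\bar M$ which induces a stable equivalence of
Morita type.
\end{Proposition}

Closely related results are in Pan's paper \cite{Pan}, which compares the
deformations of stably equivalent algebras through triangular matrix algebras and
constructs biadjoint representatives over Henselian local rings. We claim no
priority for the principle that deformations correspond. We give a direct proof
of the form stated above, in which $R\to R/J$ need not split and the lifted
bimodule is again a stable equivalence.

Call a stable equivalence of Morita type between $k$-algebras $A$ and $B$, induced
by $M$, {\it reduced} if none of the bimodules $A$, $B$, $M$ has a nonzero
projective summand. For any bimodule $X$ we write $X^*$ for its dual as a right
module, so that $M^*=\Hom_{B^\op}(M,B)$. For $M$ perfect, the left action and
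evaluation give bimodule homomorphisms
$$\lambda:A\to\End_{B^\op}(M)=M\tenB M^*,\qquad\epsilon:M^*\tenA M\to B.$$
The first lemma is essentially due to Dugas and Mart\'inez-Villa \cite{DM}. We
include a proof which is valid over every field.

\begin{Lemma}\label{field}
Let $M$ induce a reduced stable equivalence between $k$-algebras $A$ and $B$. Then
$M^*$ is perfect, $\lambda$ is injective and $\epsilon$ is surjective. The
bimodules $P=\mathrm{coker}(\lambda)$ and $Q=\ker(\epsilon)$ are projective, and
$HH^n(A;P)=0=HH^n(B;Q)$ for $n\geq1$.
\end{Lemma}

\begin{proof}
A module $X$ over a $k$-algebra $\Lambda$ has no nonzero projective summand if and
only if the sum of the images of all homomorphisms $X\to\Lambda$ is a nilpotent
ideal. This condition is preserved by field extensions, and the conclusions
descend along them. So we may assume that $k$ is algebraically closed. Choose an
inverse $N$ with no nonzero projective summand.

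Let $\CE$ consist of the finite direct sums of bimodules $U\tenk V$, with $U$ a
left and $V$ a right module. If $U$ and $V$ are indecomposable, then
$\End(U\tenk V)=\End(U)\tenk\End(V)$ is local, so $\CE$ is closed under summands.
It is also closed under tensoring with arbitrary bimodules, and its perfect
members are exactly the projective bimodules. Thus $A$, $B$, $M$, $N$ have no
nonzero summand in $\CE$. Neither has $M^*$: a nonzero summand $U\tenk V$ would
have $U$ projective, and would give a nonzero summand
$\Hom_k(V,k)\tenk\Hom_B(U,B)$ of $\Hom_B(M^*,B)\cong M$.

For any $k$-algebra $C$, the functor $M\tenB-$ from $B$-$C$-bimodules to
$A$-$C$-bimodules has the left adjoint $M^*\tenA-$, with unit and counit given by
$\lambda$ and $\epsilon$. This adjunction passes to the quotient categories by
$\CE$. There $M\tenB-$ is an equivalence with inverse $N\tenA-$. Taking $C=A$ and
$C=B$, we see that in the quotient categories $\lambda$ and $\epsilon$ are
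invertible and $M^*\cong N$. By Lemma \ref{KS}, we have $M^*\cong N$ as bimodules,
$\lambda$ is split injective, $\epsilon$ is split surjective, and $P$, $Q$ lie in
$\CE$. Being perfect, $P$ and $Q$ are projective. By symmetry $N^*\cong M$, and so
$$A\oplus P^*\cong(M\tenB N)^*\cong\Hom_{B^\op}(M,N^*)\cong\End_{B^\op}(M)
\cong A\oplus P.$$
Hence $P\cong P^*$ is a summand of a sum of copies of
$(A\tenk A)^*\cong\Hom_k(A,A)$, where both copies of $A$ in the last expression
are left modules. We have $HH^n(A;\Hom_k(A,A))\cong\Ext^n_A(A,A)=0$ for $n\geq1$.
The argument for $Q$ is the same, starting from $N\tenA M\cong B\oplus Q$.
\end{proof}

\begin{Lemma}\label{open}
Let $A$, $B$ be $R$-algebras and $M$ an $R$-free $A$-$B$-bimodule. If $M_k$ induces
a reduced stable equivalence, then $M$ induces a stable equivalence of Morita
type.
\end{Lemma}

\begin{proof}
Since $M_k$ is perfect, so is $M$. The formation of $M^*$, $\lambda$ and
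$\epsilon$ therefore commutes with reduction modulo $\fm$, and we can apply Lemma
\ref{field}. It shows that $M^*$ is perfect, that $\lambda$ is $R$-split
injective, and that $\epsilon$ is surjective. The cokernel $P$ of $\lambda$ and the
kernel $Q$ of $\epsilon$ are $R$-free with projective reductions, hence
projective. In particular $M\tenB M^*\cong A\oplus P$. The Hochschild cochain
complex of $B$ with coefficients in $Q$ consists of free $R$-modules of finite
rank. It is exact in degree $1$ modulo $\fm$, hence exact in degree $1$. Thus
$\Ext^1_{B^e}(B,Q)=0$, and $M^*\tenA M\cong B\oplus Q$.
\end{proof}

\begin{Lemma}\label{strip}
Let $M$ induce a stable equivalence of Morita type between $R$-algebras $A$ and
$B$. There are decompositions $A=A'\times A''$, $B=B'\times B''$ and
$M\cong M'\oplus U$ such that $A''$, $B''$, $U$ are projective bimodules, and $M'$
is an $A'$-$B'$-bimodule for which $M'_k$ induces a reduced stable equivalence
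between $A'_k$ and $B'_k$.
\end{Lemma}

\begin{proof}
Lift central idempotents so that $A''_k$ is the product of those blocks of $A_k$
which are projective as bimodules, and do the same for $B$. Then $A''$ and $B''$
are projective bimodules, and so are their tensor products with perfect bimodules.
Removing these summands from $M$ and from an inverse $N$, we may assume that
$A''=B''=0$.

Lift a maximal projective summand of $M_k$ to a projective bimodule $U$, and lift
its inclusion to a map $U\to M$. This map is $R$-split injective. Let $f:M\to M'$
be its cokernel. Then $M'$ is $R$-free and $M'_k$ induces a reduced stable
equivalence. Construct $g:N\to N'$ in the same way. By Lemma \ref{open}, both $M'$
and $N'$ induce stable equivalences of Morita type. It remains to show that $f$
splits.

Let $i:A\to M\tenB N$ be a stable isomorphism and put $\varphi=(f\ten g)\circ i$.
Then $\varphi_k$ is a stable isomorphism, so it is injective with projective
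cokernel by Lemma \ref{KS}. The same then holds for $\varphi$. Hence $\varphi$ is a
stable isomorphism, and so is $f\ten g=(f\ten\Id_{N'})\circ(\Id_M\ten g)$. Thus
$f\ten\Id_{N'}$ is a split epimorphism in the stable category. Since $-\tenB N'$ is
an equivalence, there is $h:M'\to M$ such that $\Id_{M'}-fh$ factors through a
projective bimodule. It therefore factors through the surjection $f$, and so $f$
splits.
\end{proof}

The last ingredient is a version of the classical stability argument for
subalgebras; compare Page and Richardson \cite{PR}.

\begin{Lemma}\label{subalgebra}
Let $E$ be an $R$-algebra, $J$ a proper ideal of $R$, and $\bar S$ a unital
subalgebra of $E/JE$ which is an $R/J$-direct summand. Put $C=E_k/\bar S_k$. If
$HH^2(\bar S_k;C)=0$, then $\bar S$ is the image of a unital subalgebra $S$ of $E$
which is an $R$-direct summand.
\end{Lemma}

\begin{proof}
Write $E=V\oplus W$ as an $R$-module, with $V/JV=\bar S$. Suppose first that
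$\fm J=0$, so that $J^2=0$. We identify $JW$ with the $\bar S_k$-bimodule
$JE/JV=J\tenk C$. For $v,v'\in V$ write $vv'=\mu(v,v')+\omega(v,v')$, with
$\mu(v,v')\in V$ and $\omega(v,v')\in JW$. The map $\omega$ factors through
$\bar S_k\tenk\bar S_k$. Comparing the $W$-components of $(vv')v''$ and $v(v'v'')$
shows that it is a $2$-cocycle with values in $J\tenk C$. So there is an
$R$-linear map $f:V\to JW$ such that
$$\omega(v,v')+v\cdot f(v')+f(v)\cdot v'=f(\mu(v,v'))$$
in $J\tenk C$. The left side is the $W$-component of $(v+f(v))(v'+f(v'))$. The
$V$-component of this product lies in $\mu(v,v')+JV$, and $f(JV)=0$. Hence the
graph $S$ of $f$ is closed under multiplication. It contains an element $e=1+x$
with $x\in JE$, so it contains $2e-e^2=1$.

In general, apply this successively to the surjections
$R/\fm^{n+1}J\to R/\fm^nJ$. The resulting subalgebras are the graphs of compatible
maps $V/\fm^nJV\to W/\fm^nJW$. As $R$ is complete, these have a limit $V\to W$,
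whose graph is the required subalgebra.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Apply Lemma \ref{strip} over $R/J$, and lift the resulting central idempotent of
$B/JB$. This gives $\bar A=\bar A'\times\bar A''$, $B=B'\times B''$ and
$\bar M\cong\bar M'\oplus\bar U$, where $B''$ is a projective bimodule.

Lift $\bar M'$ to a projective right $B'$-module $M'$, and let $E$ be its
endomorphism algebra. Then $E/JE$ is the endomorphism algebra of the right module
$\bar M'$. By Lemma \ref{field}, the map $\lambda:\bar A'\to E/JE$ is split
injective over $R/J$, and its image satisfies the hypothesis of Lemma
\ref{subalgebra}. So $\bar A'$ lifts to a subalgebra $A'$ of $E$. This makes $M'$
an $A'$-$B'$-bimodule lifting $\bar M'$. By Lemma \ref{open} it induces a stable
equivalence of Morita type.

Left multiplication embeds $\bar A''$ as an $R/J$-direct summand in the matrix
algebra $\End_{R/J}(\bar A'')$. Since $\bar A''_k$ is a projective bimodule, Lemma
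\ref{subalgebra} lifts $\bar A''$ to an $R$-algebra $A''$, which is again a
projective bimodule. Put $A=A'\times A''$, lift $\bar U$ to a projective
$A$-$B$-bimodule $U$, and take $M=M'\oplus U$.
\end{proof}

\section{Stable equivalences modulo $\pi^s$}\label{finiteSection}

Proposition \ref{lift} produces some lift of $A/\pi^sA$. To identify it with $A$ we
use an approximation argument which goes back to D.~G.~Higman \cite{Hi}.

\begin{Lemma}\label{higman}
Let $A$, $A'$ be $\CO$-algebras, let $\pi^d\in Z^\pr(A)$ and let $s>2d$. Every
algebra isomorphism $A/\pi^sA\cong A'/\pi^sA'$ agrees modulo $\pi^{s-d}$ with an
algebra isomorphism $A\cong A'$.
\end{Lemma}

\begin{proof}
Since $\pi^d\Id_A$ factors through a projective bimodule, $\pi^d$ annihilates
$HH^2(A;W)$ for every bimodule $W$. Let $n\geq s$ and let $\varphi:A\to A'$ be an
$\CO$-linear bijection which is multiplicative modulo $\pi^n$. Write
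$$\varphi(a)\varphi(b)-\varphi(ab)=\pi^n\omega(a,b).$$
Through $\varphi$, the quotient $A'/\pi^nA'$ is an $A$-$A$-bimodule, and
associativity shows that $\omega$ induces a $2$-cocycle with values in it. So there
is an $\CO$-linear map $f:A\to A'$ such that
$$\pi^d\omega(a,b)-\big(\varphi(a)f(b)-f(ab)+f(a)\varphi(b)\big)\in\pi^nA'.$$
Put $\varphi'=\varphi-\pi^{n-d}f$. This is a bijection, and
$$\varphi'(a)\varphi'(b)-\varphi'(ab)\in\pi^{2n-2d}f(a)f(b)+\pi^{2n-d}A'
\subseteq\pi^{n+1}A',$$
because $n>2d$. Start with $n=s$ and a linear lift of the given isomorphism, and
iterate. The resulting maps converge to an algebra isomorphism, and they all agree
modulo $\pi^{s-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Proposition \ref{lift} there are an $\CO$-algebra $A'$ with
$A'/\pi^sA'=A/\pi^sA$ and an $A'$-$B$-bimodule $M'$ which lifts $\bar M$ and
induces a stable equivalence of Morita type. By Lemma \ref{higman} there is an
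isomorphism $A\to A'$ which is the identity modulo $\pi^{s-d}$. Let $M$ be the
restriction of $M'$ along it. The last assertion follows from Corollary \ref{dvr}.
\end{proof}

\begin{Corollary}\label{blocks}
Suppose that $\CO$ has characteristic zero and residue characteristic $p>0$. Let
$A$ be a block of a finite group algebra $\CO H$ with defect group $D$, and let $B$
be any $\CO$-algebra. Then $A$ and $B$ are stably equivalent of Morita type if and
only if their reductions modulo $\pi|D|^2$ are. In that case
$HH^1_A(A/\pi^rA)\cong HH^1_B(B/\pi^rB)$ for all $r\geq1$.
\end{Corollary}

\begin{proof}
As an $\CO(H\times H)$-module, $A$ is projective relative to the diagonal subgroup
$\Delta D$. By Higman's criterion, $\Id_A=\Tr_{\Delta D}^{H\times H}(\varphi)$ for
some $\varphi\in\End_{\CO\Delta D}(A)$. Then
$|D|\,\Id_A=\Tr_1^{H\times H}(\varphi)$ factors through a projective bimodule, so
$|D|\in Z^\pr(A)$. Thus Theorem \ref{finite} applies with
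$\pi^s\CO=\pi|D|^2\CO$. Conversely, \eqref{MT} is preserved by reduction.
\end{proof}

\section{Examples}\label{exSection}

\begin{Example}
The bound in Theorem \ref{finite} is sharp for every $d\geq1$. Let
$\CO=\mathbb{F}_2[[t]]$ and
$$A=\CO[x]/(x^2+t^dx),\qquad B=\CO[x]/(x^2+t^dx+t^{2d}).$$
These algebras agree modulo $t^{2d}$. There is a bimodule map $A\to A\ten_\CO A$
sending $1$ to $x\ten1+1\ten x+t^d$. Its composite with multiplication is $t^d$, so
$t^d\in Z^\pr(A)$. A stable equivalence of Morita type between $A$ and $B$ would
give an equivalence between their categories of $\CO$-free modules modulo
projectives. We show that there is none.

The algebra $B$ is the proper subring $\CO+t^d\CO'$ of $\CO'=\mathbb{F}_4[[t]]$. The
$B$-module $\CO'$ has $\CO$-rank $2$ and endomorphism ring $\CO'$. It is therefore
not free, and as $B$ is local, it is not projective. So its stable endomorphism
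ring is local with residue field $\mathbb{F}_4$.

Now let $X$ be an $\CO$-free $A$-module. The kernel of $x$ is an $\CO$-direct
summand of $X$, and $x$ acts as $t^d$ on the quotient. So $x$ acts by a block matrix
$\left(\begin{smallmatrix}0&T\\0&t^d\end{smallmatrix}\right)$. Putting $T$ in Smith
normal form shows that if $X$ is indecomposable, then each of the eigenvalues $0$
and $t^d$ occurs at most once. In that case $\End_A(X)$ embeds in $\CO\times\CO$
and has residue field $\mathbb{F}_2$. Hence no $\CO$-free $A$-module has a local
stable endomorphism ring with residue field $\mathbb{F}_4$.
\end{Example}

\begin{Example}
Let $\CO=\mathbb{Z}_2$ and $I=2\CO$, and let $A$ be the exterior algebra over $\CO$
on $x$, $y$, $z$. This algebra is symmetric and not commutative, while $A/2A$ is
commutative. So $Z(A)\to Z(A/2A)$ is not onto, and the results of \cite{Li} do not
apply. Conjugation by $1+x$ belongs to $\Aut_I(A)$ and sends $y$ to $y+2xy$. The
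associated derivation of $A/2A$ sends $y$ to $xy\neq0$, so it is not inner. Thus
$c_A$ does not factor through $\Out_1(A)$.
\end{Example}

\begin{Example}
Integrable classes need not form a Lie subring. Suppose that $2\in\pi^3\CO$; for
instance, $\CO=\mathbb{F}_2[[t]]$ or $\CO=\mathbb{Z}_2[\sqrt[3]{2}]$. Let
$k=\CO/\pi\CO$ and consider the commutative symmetric algebra
$$A=\CO[x,y]/(x^2-\pi x,\ y^2-\pi^2y).$$
It embeds in $\CO^4$ by evaluation at the points of $\{0,\pi\}\times\{0,\pi^2\}$.
The substitutions
$$(x,y)\mapsto(\pi-x,\ y),\qquad
(x,y)\mapsto\Big(x,\ y+\pi x-\frac{2}{\pi}xy\Big)$$
permute these four points and are the identity modulo $\pi$. They therefore define
elements of $\Aut_{\pi\CO}(A)$. The associated derivations of
$A/\pi A=k[x,y]/(x^2,y^2)$ are $\partial_x$ and $x\partial_y$, and
$[\partial_x,x\partial_y]=\partial_y$.

Suppose that the class of $\partial_y$ is integrable. As $A/\pi A$ has no nonzero
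inner derivations, some automorphism $\alpha$ satisfies
$\alpha(y)\in y+\pi+\pi^2A$. Evaluating $\alpha(y)$ at $(0,0)$ gives a root of
$T^2-\pi^2T$ of valuation one, which is impossible. So $HH^1_A(A/\pi A)$ is not
closed under the bracket.

For $\CO=k[[t]]$ of any prime characteristic $p$, the same argument applies to the
relations $x^p=t^{p-1}x$ and $y^p=t^{2p-2}y$, with the substitutions
$(x,y)\mapsto(x+t,y)$ and $(x,y)\mapsto(x,y+tx)$.
\end{Example}

\end{document}
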